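\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lemm}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newtheorem{rem}[df]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\MCG}{\mathcal{M}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\cGLM}{\widehat{\Q\pi}}
\newcommand{\cGL}{\widehat{\Q\lvert\pi\rvert}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bch}{\operatorname{bch}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[Convergence of the total Johnson homomorphism]{The convergence of the total Johnson homomorphism and the Nielsen--Thurston classification}
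\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The total Johnson homomorphism assigns a formal series in the completed Goldman Lie algebra to every mapping class of a bordered surface that acts unipotently on homology. We prove that this series converges if and only if a power of the mapping class is a multitwist. In particular, the multitwists are the only elements of the Torelli group with a convergent total Johnson homomorphism. We also prove that the stretch factor of any mapping class is the growth rate of its iterates on an arbitrarily small neighborhood of the trivial representation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and the main result}

\subsection{Background}

Let $\Sigma$ be a compact connected oriented surface with non-empty boundary and negative Euler characteristic. We write $\MCG(\Sigma)$ for its mapping class group relative to the boundary, and $\pi$ for its fundamental group based at a point $*\in\partial\Sigma$. The Johnson homomorphisms describe the action of $\MCG(\Sigma)$ on the nilpotent quotients of $\pi$, one degree at a time.

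Kawazumi and Kuno \cite{KK1,KK2} and Massuyeau and Turaev \cite{MT} found that the logarithm of the Dehn twist along a curve $c$ is the element $\frac12(\log c)^2$ of the completed Goldman Lie algebra. Kawazumi and Kuno \cite{KK3} went on to assemble all Johnson homomorphisms of a mapping class $\varphi$ into one element $\zeta(\varphi)$ of this Lie algebra. Following Tsuji \cite{Ts}, we call it the total Johnson homomorphism. It extends to homology cylinders. Kuno and Massuyeau \cite{KM} computed its first terms for surgery along a knot, and Tsuji \cite{Ts} obtained a formula for all its terms, for every homology cylinder.

These results are identities of formal series. On the other hand, Goldman \cite{Go} introduced his Lie algebra as an algebra of Hamiltonian functions on spaces of representations. From that point of view, $\zeta(\varphi)$ is a formal Hamiltonian at the trivial representation, and $\varphi$ is its time-one map. For a Dehn twist it is an actual function. This paper determines all mapping classes for which the same is true.

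On Teichm\"uller space, a pseudo-Anosov class of a closed surface is the time-one map of a Hamiltonian flow, by a theorem of Farre \cite{Fa}. At the trivial representation of a bordered surface we will find the opposite behavior.

We set up notation in \S\ref{sub_goldman} and \S\ref{sub_convergence}, and we state the results in \S\ref{sub_main} and \S\ref{sub_application}.

\subsection{The Goldman Lie algebra}\label{sub_goldman}

We fix a basis $g_1,\dots,g_n$ of the free group $\pi$ and put $X_i=g_i-1$. The completion of $\Q\pi$ by the powers of the augmentation ideal is
\[
\cGLM=\Q\langle\!\langle X_1,\dots,X_n\rangle\!\rangle .
\]
Let $\cGL$ be the completed Goldman Lie algebra and $\lvert\cdot\rvert:\cGLM\to\cGL$ the projection that forgets the base point. Both spaces have filtrations $F^k$ coming from the augmentation ideal. The Lie algebra $\cGL$ acts by derivations on $\cGLM$, and on the completed spaces of paths between boundary points. We denote this action by $\sigma$.

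We call $\varphi\in\MCG(\Sigma)$ \emph{unipotent} if it acts unipotently on $H_1(\Sigma;\Q)$. Elements of the Torelli group and Dehn twists are examples. For such a class the derivation
\[
\log\varphi_*=\sum_{k\ge1}\frac{(-1)^{k-1}}{k}(\varphi_*-1)^k
\]
is defined on all these completed spaces. The total Johnson homomorphism of $\varphi$ is the unique element $\zeta(\varphi)\in F^1\cGL$ with $\sigma(\zeta(\varphi))=\log\varphi_*$; see Theorem \ref{thm_KK}.

A \emph{multitwist} is a product of powers of Dehn twists along disjoint simple closed curves, which may be parallel to the boundary. By the Nielsen--Thurston classification \cite{Th,FLP}, a suitable power $\varphi^q$ of any class $\varphi$ is either a multitwist or has pseudo-Anosov pieces. The \emph{stretch factor} $\lambda(\varphi)$ is $1$ in the first case. In the second case it is the $q$-th root of the largest stretch factor of a piece, and it is larger than $1$.

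\subsection{Convergent series}\label{sub_convergence}

For $r>0$ and $u=\sum_w u_w w\in\cGLM$, where $w$ runs over the words in $X_1,\dots,X_n$, we put
\[
\|u\|_r=\sum_w|u_w|\,r^{\deg w}.
\]
This norm is submultiplicative.

\begin{df}
An element $u\in\cGLM$ is convergent if $\|u\|_r<\infty$ for some $r>0$. An element of $\cGL$ is convergent if it equals $|u|$ for a convergent $u$.
\end{df}

Thus convergence means that the coefficients grow at most exponentially with the degree. The notion does not depend on the basis of $\pi$.

Substituting $2\times2$ matrices $A_i=\rho(g_i)-1$ for the $X_i$ and taking the trace, we obtain from $y\in\cGL$ a formal function $\tr y$ on $\Hom(\pi,\GL_2(\C))$ at the trivial representation. We also put
\[
\Rep=\Hom(\pi,\SL_2(\C))=\SL_2(\C)^n,\qquad \Phi(\rho)=\rho\circ\varphi_* ,
\]
and we denote the trivial representation by $o$. It is a fixed point of the automorphism $\Phi$ of $\Rep$.

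\subsection{Main result}\label{sub_main}

\begin{thm}\label{thm_main}
For a unipotent mapping class $\varphi\in\MCG(\Sigma)$, the following conditions are equivalent.
\begin{enumerate}
\item A positive power of $\varphi$ is a multitwist.
\item The total Johnson homomorphism $\zeta(\varphi)$ is convergent.
\item The formal function $\tr\zeta(\varphi)$ converges near the trivial representation in $\Hom(\pi,\GL_2(\C))$.
\item Near $o\in\Rep$, the map $\Phi$ is the time-one map of a holomorphic vector field that vanishes at $o$ and has a nilpotent linear part.
\end{enumerate}
If $\varphi$ acts trivially on $H_1(\Sigma;\Z)$, these conditions hold if and only if $\varphi$ itself is a multitwist.
\end{thm}

There is no genericity assumption: a single pseudo-Anosov piece always forces divergence. The theorem applies to the whole Torelli group of every bordered surface, and to the pure braid groups.

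The proof depends on a second result, which holds for every mapping class. We use the operator norm on matrices.

\begin{thm}\label{thm_stretch}
Let $\varphi\in\MCG(\Sigma)$. For every compact neighborhood $B$ of $o$ in $\Rep$ and every $0<r<1$, we have
\begin{align*}
\log\lambda(\varphi)
&=\lim_{m\to\infty}\frac1m\log\log\Bigl(2+\max_i\,\sup_{\rho\in B}\|\rho(\varphi^m_*g_i)\|\Bigr)\\
&=\lim_{m\to\infty}\frac1m\log\log\Bigl(2+\max_i\|\varphi^m_*g_i\|_r\Bigr).
\end{align*}
\end{thm}

The content of the theorem is that $B$ and $r$ can be arbitrarily small. For $\varphi$ in the Torelli group, each coefficient of $\varphi_*^mg_i=\exp(m\,\sigma(\zeta(\varphi)))g_i$ is a polynomial in $m$, so no single nilpotent quotient shows any exponential growth. The theorem recovers $\lambda(\varphi)$ exactly from the total Johnson homomorphism. In contrast, McMullen \cite{Mc} showed that the homological spectral radii of finite covers can stay bounded away from $\lambda(\varphi)$.

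The proofs have two parts. In \S\ref{sec_flow} we show that, if $\Phi$ embeds in a flow as in (4), then the growth rate of its iterates on $B$ tends to zero as $B$ shrinks. In \S\ref{sec_shear} and \S\ref{sec_growth} we show that the rate is in fact $\log\lambda(\varphi)$ on every $B$. For this we compare the complex shear coordinates of a representation with the real shear coordinates of a measured lamination. An invariant volume form shows that the two transform in the same way, up to an error that is logarithmically small on average.

In one variable, the divergence of the logarithm of a polynomial map tangent to the identity goes back to Baker \cite{Ba} and \'Ecalle \cite{Ec}. Gelfreich and Sauzin \cite{GS} studied the corresponding phenomenon for the H\'enon map. Their analysis follows an invariant curve through a parabolic point, and we do not need such a curve. Hadari \cite{Ha} computed the global degree growth of mapping classes on character varieties, and Ishibashi and Kano \cite{IK} related the degree growth of cluster transformations to their tropicalizations. Cantat \cite{Ca} described the complex dynamics for the one-holed torus and the four-holed sphere. The use of averaged logarithmic heights to measure the complexity of a discrete dynamical system comes from Nevanlinna theory; compare \cite{AHH}.

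\subsection{An application}\label{sub_application}

Let $a$ and $b$ be simple closed curves, each of which bounds a subsurface. In \S\ref{sec_application} we show that the Baker--Campbell--Hausdorff series of the logarithms of $t_a$ and $t_b^{-1}$ converges only when $a$ and $b$ are disjoint up to isotopy. So Tsuji's surgery formula already produces divergent series for boundary links with two components. We also show that almost all fractional powers of a Torelli element diverge, unless it is a multitwist.

We do not classify the homology cylinders with a convergent total Johnson homomorphism beyond mapping cylinders, and we do not determine the rate of divergence.

\section{Review of the Goldman Lie algebra}\label{sec_goldman}

In this section we recall the facts that we need and prove the implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ of Theorem \ref{thm_main}.

For a free loop $\delta$ and a path $\gamma$ in general position, the action $\sigma$ is given by
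\begin{equation}\label{eq_sigma}
\sigma(\delta)(\gamma)=\sum_{p\in\delta\cap\gamma}\epsilon_p\,\gamma'_p\,\delta_p\,\gamma''_p .
\end{equation}
Here $\epsilon_p$ is the local intersection number, $\gamma=\gamma'_p\gamma''_p$ is the decomposition at $p$, and $\delta_p$ is the loop $\delta$ based at $p$. Choose one base point on each boundary component, and consider the completed fundamental groupoid on these points.

\begin{thm}[\cite{KK1,KK2,KK3,MT}]\label{thm_KK}
\begin{enumerate}
\item The action $\sigma$ identifies $F^1\cGL$ with the space of continuous derivations of the completed fundamental groupoid that annihilate the boundary loops.
\item For a simple closed curve $c=|\gamma|$, we have $\zeta(t_c)=L(c)$, where $L(c)=\frac12\lvert(\log\gamma)^2\rvert$.
\end{enumerate}
\end{thm}

\begin{lemm}\label{lemm_easy}
In Theorem \ref{thm_main}, $(1)$ implies $(2)$, and $(2)$ implies $(3)$.
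\end{lemm}

\begin{proof}
For $\gamma\in\pi$, the norm $\|\gamma-1\|_r$ tends to $0$ with $r$. Hence $\log\gamma$ and $L(c)$ are convergent. Suppose that $\varphi^q=\prod t_{c_i}^{n_i}$ with disjoint curves $c_i$. The logarithm is additive on commuting unipotent automorphisms, so $\zeta(\varphi)=q^{-1}\sum n_iL(c_i)$. This gives (2). If $\|u\|_r<\infty$, then $\tr u(A)$ converges for $\|A_i\|<r$. This gives (3).
\end{proof}

\begin{lemm}\label{lemm_field}
Let $\varphi$ be unipotent. If the matrix-valued formal series $\bigl((\log\varphi_*)g_j\bigr)(A)$ converges near $A=0$ for each $j$, then $(4)$ holds.
\end{lemm}

\begin{proof}
The map $\Phi$ is also defined on $\Hom(\pi,\GL_2(\C))$. Its pull-back $\Phi^*$ acts unipotently on each space of jets at $o$. Evaluation at $A$ intertwines $\varphi_*$ with $\Phi^*$. So the series in the statement are the components of the formal vector field $\log\Phi^*$, which therefore converges. It vanishes at $o$, its linear part is nilpotent, and its time-one map has the same Taylor series as $\Phi$. On each space of jets, $\log\Phi^*$ is a polynomial in $\Phi^*$. Hence it preserves the ideal of $\Rep$, and the vector field is tangent to $\Rep$.
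\end{proof}

\begin{lemm}\label{lemm_gradient}
In Theorem \ref{thm_main}, $(3)$ implies $(4)$.
\end{lemm}

\begin{proof}
Let $\partial_i$ be the cyclic derivative
\[
\partial_i(X_{i_1}\cdots X_{i_k})=\sum_{s:\,i_s=i}X_{i_{s+1}}\cdots X_{i_k}X_{i_1}\cdots X_{i_{s-1}} .
\]
The same formula holds with $g$ in place of $X$. Move the base point slightly along the boundary to obtain loops $g_i'$ transverse to the loops $g_j$. We apply \eqref{eq_sigma} to the free loop $g'_{i_1}\cdots g'_{i_k}$. For $u=g_{i_1}\cdots g_{i_k}$ this gives
\[
\sigma(|u|)(g_j)=\sum_i\sum_{p\in g'_i\cap g_j}\epsilon_p\,a_p\,(\partial_iu)\,b_p ,
\]
with elements $a_p,b_p\in\pi$ that do not depend on $u$. By linearity and continuity, the formula holds for all $u\in\cGLM$.

Take $u$ with $|u|=\zeta(\varphi)$. The entries of $(\partial_iu)(A)$ are the partial derivatives of $\tr u(A)$ with respect to the entries of $A_i$. They converge by (3). So Lemma \ref{lemm_field} applies.
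\end{proof}

\section{Flows near a unipotent fixed point}\label{sec_flow}

This section does not involve surfaces. We show that a flow near a unipotent fixed point lets us bound a long time on a small neighborhood by a short time on a fixed compact set.

\begin{prop}\label{prop_flow}
Let $\Phi$ be a holomorphic automorphism of a complex manifold $Z$. Suppose that, near a point $o$, it is the time-one map of a holomorphic vector field $V$ that vanishes at $o$ and has a nilpotent linear part. Then there is a compact set $D'\subset Z$ with the following property. For every $0<\varepsilon<1$ there is a compact neighborhood $B_\varepsilon$ of $o$ such that
\[
\sup_{B_\varepsilon}|f\circ\Phi^m|\le\max_{|k|\le2\varepsilon m}\ \sup_{D'}|f\circ\Phi^k|
\]
for all holomorphic functions $f$ on $Z$ and all integers $m\ge0$.
\end{prop}

\begin{proof}
We proceed in three steps.

(Step 1) We rescale the vector field. Choose coordinates $z_1,\dots,z_d$ at $o$ in which
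\[
V_i(z)=\sum_{j>i}a_{ij}z_j+O(|z|^2).
\]
For $w\in\C$, put $w\cdot z=(w^{d+1}z_1,\dots,w^{2d}z_d)$. Every monomial of $V_i$ has weight at least $d+i+1$ for this action. So
\[
W_{w,i}(z)=w^{-(d+i+1)}V_i(w\cdot z)
\]
defines a vector field $W_w$ that is holomorphic in $(w,z)$ for $|w|<2$ and small $z$, including at $w=0$.

Choose small closed polydiscs $D\subset\operatorname{int}D'$ centered at $o$, such that $\Phi=\exp V$ on $D'$. There is $c>0$ such that $\exp(sW_w)$ maps $D$ into $D'$ for all complex $s,w$ with $|s|\le c$ and $|w|\le1$. We have
\begin{equation}\label{eq_rescale}
\exp(tV)(w\cdot z)=w\cdot\exp(twW_w)(z)\in D'
\end{equation}
whenever $z\in D$, $|w|\le1$ and $|tw|\le c$.

(Step 2) We define the flow for all real times. Put $r=\min(1,c/3)$. For $y=w\cdot z$ with $z\in D$ and $|w|\le r$, and for $t\in\R$, put
\[
\Phi^t(y)=\Phi^k\bigl(\exp((t-k)V)(y)\bigr),
\]
where $k$ is an integer with $|t-k|<1$. This does not depend on $k$, because $\Phi=\exp V$ on $D'$. Hence it is real analytic in $(t,w)$. For integers $t$ it is the usual iterate. By analytic continuation in $t$, it agrees with \eqref{eq_rescale} for all real $t$ with $|tw|\le c$.

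(Step 3) We let the time depend on the scale. Fix $z\in D$ and $f$. For $a\in\R$, and for $\omega$ on the unit circle or in the interval $(0,1)$, the number $a(\omega+\omega^{-1})$ is real. So we can define
\[
G(a,\omega)=f\bigl(\Phi^{a(\omega+\omega^{-1})}((r\omega)\cdot z)\bigr).
\]
If $2r|a|<c$, then \eqref{eq_rescale} gives
\[
G(a,\omega)=f\bigl((r\omega)\cdot\exp(ar(1+\omega^2)W_{r\omega})(z)\bigr),
\]
and the right-hand side is holomorphic in $\omega$ on the closed unit disc. Let $P_\varepsilon$ be the Poisson kernel of the point $\varepsilon$. For these values of $a$, we obtain
\[
G(a,\varepsilon)=\frac1{2\pi}\int_0^{2\pi}P_\varepsilon(\theta)\,G(a,e^{i\theta})\,d\theta .
\]
Both sides are real analytic functions of $a\in\R$. Therefore the equality holds for every real $a$.

Now take $a=m/(\varepsilon+\varepsilon^{-1})$. The left-hand side is $f(\Phi^m((r\varepsilon)\cdot z))$. On the right-hand side the times $t=2a\cos\theta$ satisfy $|t|\le2\varepsilon m$. Each point $\Phi^t((re^{i\theta})\cdot z)$ lies in $\Phi^k(D')$ for an integer $k$ with $|k|\le|t|$. Since $P_\varepsilon$ is positive with mean $1$, the proposition follows with $B_\varepsilon=(r\varepsilon)\cdot D$.
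\end{proof}

\section{Shear coordinates}\label{sec_shear}

In this section $S$ is a compact connected oriented surface with $\chi(S)<0$ and with boundary components $c_1,\dots,c_b$, where $b\ge1$. We assume that $S$ is not a pair of pants, and we regard its interior as a surface with $b$ punctures. The letter $C$ denotes positive constants that may change from line to line.

\subsection{Framed local systems and laminations}

Let $\Delta$ be an ideal triangulation of $S$ with $N$ edges. A framed local system is a $\PGL_2(\C)$-local system with a point of $\mathbb P^1$ fixed by the holonomy at each puncture. It is \emph{generic} for $\Delta$ if the points at the two ends of every lifted edge are distinct. In that case the cross-ratio of the quadrilateral around an edge $e$ defines its shear coordinate $x_e\in\C^\times$. We use the following facts, for which we refer to Fock and Goncharov \cite{FG1,FG2}.

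\begin{enumerate}
\item[(F1)] The coordinates identify the set of isomorphism classes of framed local systems generic for $\Delta$ with $\T=(\C^\times)^N$. The holonomy along a given loop is a product of constant matrices and matrices $\operatorname{diag}(x_e,1)$. The ratio of the eigenvalues at a puncture $p$, ordered by the framing, is
\[
\kappa_p(x)=\prod_ex_e^{a_{pe}},
\]
where $a_{pe}$ is the number of ends of $e$ at $p$.
\item[(F2)] Any two ideal triangulations are related by flips. A flip is performed at an edge $e$ that lies in two distinct triangles. It acts by
\[
x'_e=x_e^{-1},\qquad x'_f=x_f(1+x_e)^{\alpha_f}(1+x_e^{-1})^{-\beta_f}\quad(f\ne e),
\]
with integers $0\le\alpha_f,\beta_f\le2$. It preserves each $\kappa_p$.
\item[(F3)] Real shear coordinates give a homogeneous homeomorphism from the space of compactly supported measured laminations onto
\[
E=\Bigl\{v\in\R^N:\ \sum_ea_{pe}v_e=0\text{ for all }p\Bigr\}.
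\]
A flip acts on these coordinates by its \emph{tropicalization}
\[
v'_e=-v_e,\qquad v'_f=v_f+\alpha_f\max(0,v_e)-\beta_f\max(0,-v_e).
\]
\end{enumerate}

We write $v(x)=(\log|x_e|)_e\in\R^N$, and $|\cdot|$ for the maximum norm on $\R^N$.

The homomorphism $\kappa=(\kappa_p):\T\to(\C^\times)^b$ is a submersion. Indeed, if numbers $t_p$ satisfy $t_p+t_{p'}=0$ for every edge $pp'$, then they vanish at the vertices of every triangle. Each fiber of $\kappa$ carries the translation-invariant measure $\nu$ defined by the volume form
\[
\bigwedge_e d\log x_e\Big/\bigwedge_pd\log\kappa_p .
\]
By (F2), flips preserve this form up to sign. Let $\T_0$ be the identity component of $\ker\kappa$.

\begin{lemm}\label{lemm_nonconstant}
If the edge $e$ can be flipped, then $x_e$ is not constant on $\T_0$.
\end{lemm}

\begin{proof}
Otherwise a power of $x_e$ is a monomial in the $\kappa_p$. So there are rational numbers $t_p$ such that $t_p+t_{p'}$ equals $1$ for the edge $e$ and $0$ for every other edge $pp'$. In each of the two triangles containing $e$, the values of $t$ at the vertices are $\frac12,\frac12,-\frac12$. In every other triangle they are all zero. Since $S$ is connected, there is no other triangle. Thus $\chi(S)=-1$ and there are at least two punctures. This means that $S$ is a pair of pants, which we have excluded.
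\end{proof}

\subsection{The average error of tropicalization}

\begin{df}
A probability measure $\mu$ on $\T$ is $K$-diffuse if
\[
\mu(Y)\le K\sup_{k\in(\C^\times)^b}\nu\bigl(Y\cap\kappa^{-1}(k)\bigr)
\]
for every Borel set $Y$. Its height is $A(\mu)=\int|v(x)|\,d\mu(x)$.
\end{df}

The next lemma is the key estimate. The error in it is only logarithmic in the height.

\begin{lemm}\label{lemm_error}
Let $\Psi$ be a composite of flips and relabelings of edges, and let $\psi$ be the composite of their tropicalizations. Let $\mu$ be a $K$-diffuse measure of finite height. Then $\Psi$ is defined $\mu$-almost everywhere, $\Psi_*\mu$ is $K$-diffuse, and
\begin{align}
\int\bigl|v(\Psi x)-\psi(v(x))\bigr|\,d\mu(x)&\le C\log(2+A(\mu)),\label{eq_error}\\
A(\Psi_*\mu)&\le C(1+A(\mu)).\label{eq_onestep}
\end{align}
The constant $C$ depends only on the sequence of flips and on $K$.
\end{lemm}

\begin{proof}
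Tropical flips are homogeneous and Lipschitz. So \eqref{eq_error} implies \eqref{eq_onestep}, and by induction it suffices to treat one flip, at an edge $e$. By Lemma \ref{lemm_nonconstant}, the set $\{x_e=-1\}$ is null in every fiber of $\kappa$. Outside this set the flip is injective and preserves $\nu$. Hence it is defined almost everywhere, and $\Psi_*\mu$ is $K$-diffuse.

The integrand in \eqref{eq_error} is at most $2\eta(x_e)$, where
\[
\eta(y)=\bigl|\log|1+y|-\max(0,\log|y|)\bigr| .
\]
For $s\ge1$, the inequality $\eta(y)>s$ implies $|1+y|<e^{-s}$ or $|1+y^{-1}|<e^{-s}$. So the set $\{\eta>s\}\subset\C^\times$ has Haar measure at most $Ce^{-2s}$.

Each fiber of $\kappa$ is a union of a fixed number of cosets of $\T_0$. By Lemma \ref{lemm_nonconstant}, there are coordinates $y_1,\dots,y_{N-b}$ on the torus $\T_0$ in which $x_e=y_1^q$ with $q\ge1$. For $R\ge1$, the part of a coset where $|v|\le R$ lies in a translate of the set where $|\log|y_i||\le CR$ for all $i$. Therefore, in every fiber,
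\[
\nu\{|v|\le R,\ \eta(x_e)>s\}\le CR^Ne^{-2s}.
\]
We also have $\mu\{|v|>R\}\le A(\mu)/R$. Taking $R=e^{s/N}$, we obtain
\[
\mu\{\eta(x_e)>s\}\le C(1+A(\mu))\,e^{-s/N}\qquad(s\ge1).
\]
The left-hand side is also at most $1$. Integration over $s$ gives $\int\eta(x_e)\,d\mu\le C\log(2+A(\mu))$, as required.
\end{proof}

\subsection{Pseudo-Anosov classes}

Consider a pseudo-Anosov class of $S$ that fixes each puncture and has stretch factor $\lambda$. By (F2), pulling back framed local systems by this class is given by a composite $\Psi$ of flips and a relabeling. It satisfies $\kappa\circ\Psi=\kappa$. By (F3), the corresponding map $\psi$ acts on $E$ as the pull-back of measured laminations.

\begin{lemm}\label{lemm_hyperbolic}
There is $c>0$ with the following property. For each $j\ge1$ there is $C_j$ such that
\[
|\psi^jv|+|\psi^{-j}v|\ge c\lambda^j|v|-C_j\operatorname{dist}(v,E)\qquad(v\in\R^N).
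\]
\end{lemm}

\begin{proof}
Let $\mathcal L^+$ and $\mathcal L^-$ be the stable and unstable laminations. For $v\in E$, put $Q(v)=i(v,\mathcal L^+)+i(v,\mathcal L^-)$. This function is continuous and homogeneous. It is positive on $E\setminus\{0\}$, because the two laminations together fill $S$. So it is comparable with $|v|$. The map $\psi$ multiplies one of its two terms by $\lambda$, and $\psi^{-1}$ multiplies the other by $\lambda$. Hence $Q(\psi^jv)+Q(\psi^{-j}v)\ge\lambda^jQ(v)$, which proves the inequality on $E$. The general case follows because $\psi^{\pm j}$ are Lipschitz.
\end{proof}

\begin{prop}\label{prop_dichotomy}
Let $\mu$ be a $K$-diffuse measure with compact support, and put $A_m=A(\Psi^m_*\mu)$ for $m\ge0$. Then either the sequence $A_m$ is bounded, or
\[
\liminf_{m\to\infty}\frac1m\log A_m\ge\log\lambda .
\]
\end{prop}

\begin{proof}
All the measures $\mu_m=\Psi^m_*\mu$ are $K$-diffuse and have finite height. Since $\kappa$ is invariant, $\operatorname{dist}(v(x),E)$ is bounded $\mu_m$-almost everywhere, uniformly in $m$.

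Fix $j$ so large that $\Lambda=c\lambda^j\ge4$. We integrate Lemma \ref{lemm_hyperbolic} against $\mu_m$ and apply Lemma \ref{lemm_error} to $\Psi^j$ and $\Psi^{-j}$. For $m\ge j$ we get
\[
A_{m+j}+A_{m-j}\ge\Lambda A_m-C\log(2+A_m),
\]
where $C$ depends on $j$ but not on $m$. There is $A_*>0$ such that the right-hand side is at least $\Lambda A_m/2$ whenever $A_m\ge A_*$.

Suppose that $A_m$ is unbounded. By \eqref{eq_onestep}, it is unbounded along the multiples of $j$. So there is a positive multiple $m$ of $j$ with $A_m\ge\max(A_*,A_{m-j})$. Then
\[
A_{m+j}\ge(\Lambda/2-1)A_m\ge A_m ,
\]
and we can repeat the argument with $m+j$ in place of $m$. Using \eqref{eq_onestep} for the remaining indices, we conclude that
\[
\liminf_{m\to\infty}\frac1m\log A_m\ge\frac1j\log\bigl(c\lambda^j/2-1\bigr).
\]
Letting $j\to\infty$ proves the proposition.
\end{proof}

\section{Growth near the trivial representation}\label{sec_growth}

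We return to the surface $\Sigma$. Let $S$ be a connected $\pi_1$-injective subsurface in its interior. In this section we assume that $\varphi\in\MCG(\Sigma)$ preserves $S$ and each boundary component of $S$, and that its restriction to $S$ is pseudo-Anosov with stretch factor $\lambda$. We do not assume that $\varphi$ is unipotent.

For a loop $\gamma$, we put $f_\gamma(\rho)=\tr\rho(\gamma)$. The ring of conjugation-invariant regular functions on $\Hom(\pi_1S,\SL_2(\C))$ is generated by the $f_\gamma$ for $\gamma$ in a finite set $\Gamma$ of loops in $S$. For $\rho\in\Rep$ and a compact set $B\subset\Rep$, we put
\[
H(\rho)=\log\max\Bigl(2,\ \max_{\gamma\in\Gamma}|f_\gamma(\rho)|\Bigr),\qquad T_m(B)=\sup_{\rho\in B}H(\Phi^m\rho).
\]

\begin{thm}\label{thm_growth}
For every compact neighborhood $B$ of $o$ in $\Rep$, we have
\[
\liminf_{m\to\infty}\frac1m\log T_m(B)\ge\log\lambda .
\]
\end{thm}

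\begin{proof}
We use exponential coordinates on $\Rep$ near $o$. Let $B_r$ be the ball of radius $r$ in these coordinates, and fix $r$ with $B_{3r}\subset B$. We write $\log^-t=\max(0,-\log t)$ and $\log^+t=\max(0,\log t)$. All constants are independent of $m$. The proof has four steps.

\medskip
(Step 1) \emph{We compare traces with shear coordinates.}

Fix an ideal triangulation $\Delta$ of $S$. For each edge $e$, let $\delta_e,\delta'_e\in\pi_1S$ generate the stabilizers of the two ends of a lift of $e$. These two elements do not commute. Put
\[
h=\prod_p(f_{c_p}^2-4)\prod_e\bigl(f_{[\delta_e,\delta'_e]}-2\bigr).
\]
In a Schottky representation of $\pi$, no non-trivial element has trace $\pm2$. So $h$ is not identically zero on $\Rep$.

Let $\widetilde\Rep$ be the set of pairs $(\rho,\ell)$, where $f_{c_p}(\rho)\ne\pm2$ and $\ell_p$ is an eigenvalue of $\rho(c_p)$ for each $p$. It is an unramified covering of degree $2^b$ of a Zariski open subset of $\Rep$. The choice of $\ell$ gives a framing of the restriction of $\rho$ to $S$. Two matrices in $\SL_2(\C)$ have a common eigenline exactly when their commutator has trace $2$. So the framing is generic for $\Delta$ if $h(\rho)\neq0$, and we obtain a holomorphic map
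\[
x:\widetilde\Rep\setminus\{h=0\}\to\T .
\]
The same reasoning applies to each of the countably many triangulations. The map $\Phi$ lifts to $\widetilde\Phi(\rho,\ell)=(\Phi\rho,\ell)$. Outside a set of measure zero we therefore have
\begin{equation}\label{eq_equivariant}
x\circ\widetilde\Phi^m=\Psi^m\circ x\qquad\text{for all }m,
\end{equation}
where $\Psi$ is the map of \S\ref{sec_shear} for the restriction of $\varphi$ to $S$.

For $x=x(\rho,\ell)$ we claim that
\begin{align}
H(\rho)&\le C(1+|v(x)|),\label{eq_upper}\\
|v(x)|&\le C\bigl(H(\rho)+\log^-|h(\rho)|\bigr).\label{eq_lower}
\end{align}
The first inequality follows from the description of the holonomy in (F1). For the second, consider the $2^b$ values of $x_e$ at a representation of $\pi_1S$. Their elementary symmetric functions are conjugation-invariant regular functions on the complement of $\{h=0\}$ in $\Hom(\pi_1S,\SL_2(\C))$. So they are polynomials in $1/h$ and the $f_\gamma$ with $\gamma\in\Gamma$. The same holds for $x_e^{-1}$. The roots of a monic polynomial are bounded by $1$ plus the largest modulus of a coefficient, and this gives \eqref{eq_lower}.

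\medskip
(Step 2) \emph{We construct a diffuse measure.}

First we check that, at every point, the image of $dx$ contains $\ker d\kappa$. Take a holomorphic arc through $x(\rho,\ell)$ inside a fiber of $\kappa$. By (F1) it gives a holomorphic family of $\PGL_2(\C)$-representations of the free group $\pi_1S$. This family lifts to a family $\rho_s$ of $\SL_2(\C)$-representations with $\rho_0=\rho|_{\pi_1S}$. The two eigenvalues of $\rho_s(c_p)$ are constant and distinct. So $\rho_s(c_p)$ is conjugate to $\rho(c_p)$ by a matrix that depends holomorphically on $s$ and is the identity at $s=0$. Using these matrices, we glue $\rho_s$ along each $c_p$ to the unchanged local system on the complement of $S$. This lifts the arc to $\widetilde\Rep$.

Choose a non-zero regular function $h'$ on $\Rep$, divisible by $h$, such that $x$ has locally constant rank over $\{h'\neq0\}$. There $x$ is locally a submersion onto a submanifold of $\T$. By the previous paragraph, this submanifold is foliated by open subsets of fibers of $\kappa$. So each point over $\{h'\ne0\}$ has product coordinates $(y,y')$ with the following property: for each $y'$, the map $y\mapsto x(y,y')$ is an isomorphism onto an open subset of a fiber of $\kappa$.

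Next, choose linear coordinates $(z_1,z')$ at $o$ such that $h'(z_1,0)$ is not identically zero. For a suitable small $s>0$ and a much smaller $\delta>0$, the compact set
\[
B'=\{\,s-\delta\le|z_1|\le s+\delta,\ |z'|\le\delta\,\}
\]
lies in $B_r$ and does not meet $\{h'=0\}$. Let $\mu$ be the image under $x$ of the normalized Lebesgue measure on the preimage of $B'$ in $\widetilde\Rep$. It has compact support. The preimage of $B'$ is covered by finitely many of the product charts above, and we may assume that their Jacobians in the $y$-direction are bounded below. By Fubini's theorem, $\mu$ is $K$-diffuse for some $K$.

We put $A_m=A(\Psi^m_*\mu)$. By \eqref{eq_equivariant}, it is the mean of $|v\circ x\circ\widetilde\Phi^m|$ over the preimage of $B'$.

\medskip
(Step 3) \emph{We prove that $A_m\le C\,T_m(B)$.}

By \eqref{eq_lower}, it suffices to bound the integral of $\log^-|h\circ\Phi^m|$ over $B_r$.

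The map $\Phi$ preserves $\SU(2)^n$ and its Haar measure, because the Nielsen generators of $\operatorname{Aut}(\pi)$ do. The function $h$ is non-zero almost everywhere on $\SU(2)^n$. Choose $c_0>0$ such that $\{|h|<c_0\}\cap\SU(2)^n$ has smaller Haar measure than $B_r\cap\SU(2)^n$. Then for every $m$ there is a point $\rho_m\in B_r$ with $|h(\Phi^m\rho_m)|\ge c_0$.

On $B_{3r}$ we have $\log|h\circ\Phi^m|\le C_1T_m(B)$ for a constant $C_1$. So the function $C_1T_m(B)-\log|h\circ\Phi^m|$ is non-negative and superharmonic there, and it dominates $\log^-|h\circ\Phi^m|$. Its mean over the ball of radius $2r$ around $\rho_m$ is at most $C_1T_m(B)-\log c_0$. That ball contains $B_r$. Since $T_m(B)\ge\log2$, this gives the required bound.

\medskip
(Step 4) \emph{We prove that $A_m$ is unbounded.}

Suppose that it is bounded. Let $\gamma$ be an essential non-peripheral simple closed curve in $S$, and put $f=f_\gamma$. By \eqref{eq_upper}, the integrals of the plurisubharmonic functions $\log^+|f\circ\Phi^m|$ over $B'$ are bounded. The sub-mean value inequality bounds these functions on $\{|z_1|=s,\ |z'|\le\delta/2\}$. The maximum principle in $z_1$ then bounds them on $\{|z_1|\le s,\ |z'|\le\delta/2\}$. So the functions $f\circ\Phi^m$, $m\ge0$, are uniformly bounded near $o$.

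Let $\mm$ be the maximal ideal of $o$ in $\C[\Rep]$. By Cauchy's estimates, the forward $\Phi^*$-orbit of $f$ in $\C[\Rep]/\mm^k$ is bounded for each $k$. It lies in the lattice formed by the polynomials in the matrix entries with integer coefficients. So the orbit is finite, and $f$ is, modulo $\mm^k$, a sum of eigenvectors whose eigenvalues are roots of unity.

Every eigenvalue of $\Phi^*$ on $\C[\Rep]/\mm^k$ is a product of eigenvalues of $\varphi$ on $H_1(\Sigma;\C)$. So all of them lie in a number field that does not depend on $k$. Let $q$ be the number of roots of unity in that field. Then $f\circ\Phi^q\equiv f$ modulo $\mm^k$ for all $k$, and hence $f\circ\Phi^q=f$.

Thus all the curves $\varphi^{qm}(\gamma)$ have the same trace in every representation. In a Schottky representation, only finitely many conjugacy classes have a given trace. So $\gamma$ is periodic under $\varphi$. This is impossible, because $\varphi$ is pseudo-Anosov on $S$.

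\medskip
By Step 4 and Proposition \ref{prop_dichotomy}, we have $\liminf m^{-1}\log A_m\ge\log\lambda$. Together with Step 3, this proves the theorem.
\end{proof}

\section{Proof of the main result}\label{sec_proof}

Let $\varphi\in\MCG(\Sigma)$, and let $M\ge2$ be an upper bound for the lengths of the words $\varphi_*^{\pm1}(g_i)$. For a compact set $B\subset\Rep$, we put
\[
N_m(B)=\log\Bigl(2+\max_i\,\sup_{\rho\in B}\|\rho(\varphi_*^mg_i)\|\Bigr).
\]
A matrix in $\SL_2(\C)$ has the same norm as its inverse. Hence
\begin{equation}\label{eq_step}
N_{m\pm1}(B)\le M\,N_m(B).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_stretch}]
We start with the upper bounds. Let $l_m$ be the maximal length of the words $\varphi_*^mg_i$. The growth rate on the fundamental group is at most the topological entropy of any representative, and a Nielsen--Thurston representative has entropy $\log\lambda(\varphi)$; see \cite[Expos\'e 10]{FLP}. So $\limsup m^{-1}\log l_m\le\log\lambda(\varphi)$. We have $N_m(B)\le Cl_m$. Since $\|g_i^{\pm1}\|_r\le(1-r)^{-1}$, we also have $\|\varphi_*^mg_i\|_r\le(1-r)^{-l_m}$. Therefore both upper limits are at most $\log\lambda(\varphi)$.

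For the lower bounds we may assume that $\lambda(\varphi)>1$. Some power $\varphi^q$ satisfies the assumptions of \S\ref{sec_growth} with $\lambda=\lambda(\varphi)^q$. The quantity $T_m(B)$ for $\varphi^q$ is at most $CN_{qm}(B)$. So Theorem \ref{thm_growth} and \eqref{eq_step} give
\[
\liminf_{m\to\infty}\frac1m\log N_m(B)\ge\log\lambda(\varphi).
\]
This proves the first formula. For the second, take the neighborhood $B$ defined by $\|\rho(g_i)-1\|\le r$ for all $i$. On it we have $\|\rho(\gamma)\|\le\|\gamma\|_r$ for every $\gamma\in\pi$. So the lower bound for the second formula follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Lemmas \ref{lemm_easy} and \ref{lemm_gradient} give $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$.

Assume (4). We apply Proposition \ref{prop_flow} to $Z=\Rep$ and to the matrix entries of the $\rho(g_i)$. By \eqref{eq_step}, we have $N_k(D')\le CM^{|k|}$ for all $k\in\Z$. Hence
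\[
N_m(B_\varepsilon)\le CM^{2\varepsilon m}\qquad(m\ge0).
\]
Theorem \ref{thm_stretch}, applied to $B_\varepsilon$, now gives $\log\lambda(\varphi)\le2\varepsilon\log M$. This holds for every $0<\varepsilon<1$. So $\lambda(\varphi)=1$, which is (1).

Finally, suppose that $\varphi$ acts trivially on $H_1(\Sigma;\Z)$ and that $\varphi^q$ is a multitwist for some $q\ge1$. Glue a one-holed torus to each boundary component of $\Sigma$. The group $\MCG(\Sigma)$ embeds in the mapping class group of the resulting closed surface, and $\varphi$ goes into the Torelli group. Elements of the Torelli group are pure by a theorem of Ivanov \cite[Corollary 1.8]{Iv}, and a pure class without pseudo-Anosov pieces is a multitwist. The curves of this multitwist are those of its $q$-th power, so they lie in $\Sigma$. Hence $\varphi$ is a multitwist of $\Sigma$.
\end{proof}

\section{An application}\label{sec_application}

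For a simple closed curve $c$ that bounds a subsurface, the element $L(c)$ lies in $F^4\cGL$. So the Baker--Campbell--Hausdorff series of two such elements is defined in $\cGL$.

\begin{cor}\label{cor_bch}
Let $a$ and $b$ be simple closed curves in $\Sigma$, each of which bounds a subsurface. The series $\bch(L(a),-L(b))$ is convergent if and only if the geometric intersection number of $a$ and $b$ is zero.
\end{cor}

\begin{proof}
The series equals $\zeta(t_at_b^{-1})$. If the intersection number is zero, then $t_at_b^{-1}$ is a multitwist. Otherwise $t_at_b^{-1}$ is pseudo-Anosov on the subsurface filled by $a$ and $b$, by Thurston's construction \cite{Th}. Theorem \ref{thm_main} gives the conclusion in both cases.
\end{proof}

\begin{rem}
Place $a$ and $b$ at different levels of $\Sigma\times[0,1]$. They form a boundary link, and surgery with suitable opposite framings gives the mapping cylinder of $t_at_b^{-1}$. Surgery on either component alone has a convergent total Johnson homomorphism. If the curves intersect essentially, the series given by the surgery formula of \cite{Ts} for the two components together diverges.
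\end{rem}

If $\varphi$ acts trivially on homology, its action has formal powers
\[
\varphi_*^t=\exp(t\log\varphi_*)=\sum_{k\ge0}\binom tk(\varphi_*-1)^k\qquad(t\in\C).
\]
They are convergent for integers $t$. The following consequence uses a potential-theoretic argument in the manner of P\'erez-Marco \cite{PM}.

\begin{cor}
Suppose that $\varphi$ acts trivially on $H_1(\Sigma;\Z)$ and is not a multitwist. Then the set of $t\in\C$ for which all the series $\varphi_*^t(g_j)$ are convergent has logarithmic capacity zero.
\end{cor}

\begin{proof}
The coefficient of a non-empty word $w$ in $\varphi_*^t(g_j)$ is a polynomial $P_{j,w}(t)$ of degree less than $\deg w$. The set in question is the union, over positive integers $R$, of the compact sets
\[
Y_R=\{\,t:\ |t|\le R\text{ and }|P_{j,w}(t)|\le R^{\deg w}\text{ for all }j,w\,\}.
\]
Suppose that some $Y_R$ has positive capacity. The Bernstein--Walsh inequality gives a constant $C$ with $|P_{j,w}|\le C^{\deg w}$ on the unit disc. Then $|P'_{j,w}(0)|\le C^{\deg w}$. These derivatives are the coefficients of $(\log\varphi_*)g_j$, so that series is convergent for each $j$. By Lemma \ref{lemm_field} and Theorem \ref{thm_main}, $\varphi$ is a multitwist, contrary to the assumption.
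\end{proof}

\end{document}
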